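\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{A non-diagonalizable pure state by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Koszmider's theorem that Anderson's conjecture
fails in {\sf ZFC}: some pure state on $\B(\ell_2)$ differs from
$T\mapsto\lim_u\langle Te_k,e_k\rangle$ for every orthonormal basis
$(e_k)_{k\in\N}$ and every ultrafilter $u$ on $\N$. Any pure state equal to
one on a certain explicit family of projections will do. The proof needs no
enumeration of bases and no volume or probability estimate. Its tools are the
bound on the number of roots of a polynomial, the pigeonhole principle and the
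Krein--Milman theorem.
\end{abstract}

\maketitle

\section{Introduction}

The states on the algebra $\B(\ell_2)$ of bounded operators on the separable
Hilbert space, that is, the positive functionals of norm one, form a weak$^*$
compact convex set. Its extreme points are the pure states. A state $\phi$ is
called \emph{diagonalizable} if there are an orthonormal basis
$(e_k)_{k\in\N}$ and an ultrafilter $u$ on $\N$ such that
$$\phi(T)=\lim_u\langle Te_k,e_k\rangle\quad\hbox{for all }T\in\B(\ell_2).
\leqno({\rm D})$$
J.~Anderson proved that diagonalizable states are pure
\cite{anderson-extreme} and conjectured the converse \cite{anderson}. By the
solution of the Kadison--Singer problem \cite{ks} due to A.~Marcus,
D.~Spielman and N.~Srivastava \cite{mss}, the conjecture is equivalent to the
assertion that each pure state is multiplicative on some atomic maximal abelian
self-adjoint subalgebra.

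C.~Akemann and N.~Weaver refuted the conjecture under the continuum hypothesis
\cite{aw}. Counterexamples under other set-theoretic assumptions were given by
I.~Farah and N.~Weaver (see \cite[Section 12.5]{farah-book}) and by I.~Smythe
\cite{smythe}. P.~Koszmider \cite{koszmider} then found one in {\sf ZFC}. His
is the only earlier {\sf ZFC} proof known to us, and our purpose is to give a
simpler one (Theorem \ref{main-theorem}).

We keep the plan of \cite{koszmider}. It is to construct, on a direct sum of
finite dimensional tensor products, a family of projections such that
\begin{itemize}
\item[(A)] any finitely many of them fix a common unit vector;
\item[(B)] in each orthonormal basis, one of them has its diagonal entries
bounded away from $1$.
\end{itemize}
By (A) some pure state equals $1$ on the whole family, and by (B) this state is
not of the form (D). To secure (A), Koszmider labels all orthonormal bases by
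the branches of the binary tree and introduces a tensor factor for each node.
The projection chosen for a basis acts only on the factors along its branch.
To secure (B), he proves a volume estimate for nets in real spheres and carries
it over to complex vectors, then to slices of tensors, and finally to the
direct sum. We replace both of these arguments.

For (A), there is no need to reserve a tensor factor for a projection. If $v$
is a unit vector of a Hilbert space $K$ and $R_v$ is the projection onto its
span, consider on $K^{\otimes m}$ the projection
$$I-(I-R_v)^{\otimes m},\leqno({\rm P})$$
which expresses that $v$ occurs in \emph{at least one} factor. Any $m$ such
projections, given by $v_1,\dots,v_m$, fix $v_1\otimes\dots\otimes v_m$. So (A)
holds however the vectors are chosen, and neither the tree nor the list of
bases is required.

For (B), we let $v$ range over a large set of almost orthogonal vectors. Then
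one basis vector can give a large diagonal entry for only a few of the
projections (P). There are so many of these projections that one of them has no
large diagonal entry at all. The almost orthogonal vectors are a standard
device: they come from graphs of polynomials over a finite field, as in
Reed--Solomon codes and the designs of N.~Nisan and A.~Wigderson \cite{nw}.
These vectors and the Gram matrix estimate of Lemma \ref{gram} were used by
R.~DeVore \cite{devore} in compressed sensing.

Section 2 contains two finite dimensional lemmas. Section 3 contains the
counting argument, the family of projections (Theorem \ref{family}) and the
pure state. Section 4 consists of remarks, which the proof does not use. No
result from the papers cited above is assumed in the proof.

Hilbert spaces are complex and projections are orthogonal. We write
$(\delta_x)_{x\in X}$ for the standard basis of $\ell_2(X)$, $|X|$ for the
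cardinality of $X$, and $I$ for the identity operator.

\section{Preliminaries}

In this section $m\geq2$ is a fixed integer and $q=8^m$. Note that
$2m\leq 2^m$.

\subsection{Almost orthogonal vectors}

Let $\FF$ be the field with $q$ elements and let $\F_m$ be the set of
polynomials over $\FF$ of degree at most $2m$, including zero. Thus
$|\F_m|=q^{2m+1}$. For $f\in\F_m$ define a unit vector of
$K_m=\ell_2(\FF\times\FF)$ by
$$v_f=q^{-1/2}\sum_{t\in\FF}\delta_{(t,f(t))},$$
and let $R_f$ be the projection onto its span. If $f\neq g$, then $f-g$ has at
most $2m$ roots, so
$$0\leq\langle v_f,v_g\rangle\leq 2m/q\leq4^{-m}.\leqno(1)$$

\begin{lemma}\label{gram}
If $G\subseteq\F_m$ and $|G|=4^m$, then $\sum_{f\in G}R_f\leq2I$.
\end{lemma}

\begin{proof}
Define $V:\ell_2(G)\to K_m$ by $V\delta_f=v_f$, so that
$VV^*=\sum_{f\in G}R_f$. By (1), $V^*V-I$ is a $4^m\times4^m$ matrix with
entries in $[0,4^{-m}]$. Its Hilbert--Schmidt norm is therefore at most $1$,
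and $\|VV^*\|=\|V^*V\|\leq2$.
\end{proof}

\subsection{Projections in a tensor power}

Let $H_m=K_m^{\otimes m}$, a space of dimension $q^{2m}$. For $f\in\F_m$ define
a projection on $H_m$ by
$$P_{m,f}=I-(I-R_f)^{\otimes m}.$$

\begin{lemma}\label{tensor}\
\begin{enumerate}
\item[(a)] For any $f_1,\dots,f_m\in\F_m$, the unit vector
$v_{f_1}\otimes\dots\otimes v_{f_m}$ is fixed by each of
$P_{m,f_1},\dots,P_{m,f_m}$.
\item[(b)] If $G\subseteq\F_m$ and $|G|=4^m$, then
$\sum_{f\in G}P_{m,f}\leq2mI$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The operator $(I-R_{f_j})^{\otimes m}$ annihilates this vector, because
$I-R_{f_j}$ annihilates its $j$-th factor.

(b) Write $T^{(j)}=I\otimes\dots\otimes T\otimes\dots\otimes I$, with $T$ in
the $j$-th place. The projection $P_{m,f}=I-\prod_{j=1}^m(I-R_f^{(j)})$ is the
supremum of the commuting projections $R_f^{(1)},\dots,R_f^{(m)}$, so it is
dominated by their sum. By Lemma \ref{gram},
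$$\sum_{f\in G}P_{m,f}\leq\sum_{j=1}^m\Big(\sum_{f\in G}R_f\Big)^{(j)}
\leq2mI.$$
\end{proof}

\section{The projections and the pure state}

From now on we identify $\ell_2$ with $\bigoplus_{m\geq2}H_m$. Let $Q_m$ be the
projection onto $H_m$. We extend each $P_{m,f}$ by zero on the other summands,
so that $P_{m,f}\leq Q_m$.

\begin{lemma}\label{counting}
For every orthonormal basis $(e_k)_{k\in\N}$ of $\ell_2$ and every $m\geq2$
there is $f\in\F_m$ such that $\langle P_{m,f}e_k,e_k\rangle\leq2^{-m}$ for all
$k\in\N$.
\end{lemma}

\begin{proof}
Let $q=8^m$ and
$$G_k=\{f\in\F_m:\langle P_{m,f}e_k,e_k\rangle>2^{-m}\}.$$
Each $G_k$ has fewer than $4^m$ elements. Otherwise, summing over a set $G$ of
$4^m$ of them, we would get
$\langle\sum_{f\in G}P_{m,f}e_k,e_k\rangle>2^m\geq2m$, contrary to
Lemma \ref{tensor}(b).

If $G_k$ is nonempty, then $\langle Q_me_k,e_k\rangle>2^{-m}$. Since
$\sum_k\langle Q_me_k,e_k\rangle=\dim H_m=q^{2m}$, this happens for at most
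$2^mq^{2m}$ indices $k$. Hence
$$\Big|\bigcup_{k\in\N}G_k\Big|<4^m\cdot2^mq^{2m}=q^{2m+1}=|\F_m|,$$
and any $f\in\F_m$ outside the union is as required.
\end{proof}

\begin{theorem}\label{family}
The projections
$$P_\alpha=\bigoplus_{m\geq2}P_{m,\alpha(m)},\qquad
\alpha\in\prod_{m\geq2}\F_m,$$
have the following properties.
\begin{itemize}
\item[(A)] Any finitely many of them fix a common unit vector.
\item[(B)] For every orthonormal basis $(e_k)_{k\in\N}$ of $\ell_2$ there is
$\alpha$ such that $\langle P_\alpha e_k,e_k\rangle\leq1/2$ for all $k\in\N$.
\end{itemize}
\end{theorem}

\begin{proof}
(A) Repeating terms if necessary, list the given indices as
$\alpha_1,\dots,\alpha_m$ with $m\geq2$. By Lemma \ref{tensor}(a), each
$P_{\alpha_j}$ fixes
$v_{\alpha_1(m)}\otimes\dots\otimes v_{\alpha_m(m)}\in H_m$.

(B) For each $m$ let $\alpha(m)$ be given by Lemma \ref{counting}. Then for all
$k$
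$$\langle P_\alpha e_k,e_k\rangle
=\sum_{m\geq2}\langle P_{m,\alpha(m)}e_k,e_k\rangle
\leq\sum_{m\geq2}2^{-m}=\frac12.$$
\end{proof}

The passage from projections to a pure state is well known. In
\cite{koszmider} it is attributed to Weaver; see also \cite{farah-wofsey}.

\begin{lemma}\label{face}
Let $(P_j)_{j\in J}$ be projections on $\ell_2$, any finitely many of which fix
a common unit vector. Then some pure state on $\B(\ell_2)$ takes the value $1$
at every $P_j$.
\end{lemma}

\begin{proof}
Every state is at most $1$ at $P_j$, so the set $S_j$ of states equal to $1$ at
$P_j$ is a weak$^*$ closed face of the state space. By hypothesis, any finitely
many of the $S_j$ share a vector state. By compactness $\bigcap_{j\in J}S_j$ is
a nonempty closed face. It has an extreme point by the Krein--Milman theorem,
and an extreme point of a face is extreme in the whole state space.
\end{proof}

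\begin{theorem}[Koszmider]\label{main-theorem}
Some pure state on $\B(\ell_2)$ is not diagonalizable.
\end{theorem}

\begin{proof}
Theorem \ref{family}(A) and Lemma \ref{face} give a pure state $\phi$ with
$\phi(P_\alpha)=1$ for all $\alpha$. Given an orthonormal basis
$(e_k)_{k\in\N}$, take $\alpha$ from Theorem \ref{family}(B). For every
ultrafilter $u$ on $\N$ we have
$$\lim_u\langle P_\alpha e_k,e_k\rangle\leq1/2<\phi(P_\alpha),$$
so (D) fails.
\end{proof}

\section{Remarks}

\subsection{}\label{null}
The projection chosen in the proof of Theorem \ref{family}(B) even satisfies
$$\lim_{k\to\infty}\langle P_\alpha e_k,e_k\rangle=0.$$
Indeed, the $m$-th term of the series in that proof is at most $2^{-m}$, and it
tends to $0$ as $k\to\infty$ because $P_{m,\alpha(m)}$ has finite rank. So our
state takes the value $1$ at $P_\alpha$, while all the states (D) given by this
basis and a nonprincipal ultrafilter take the value $0$.

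\subsection{}
Any $n$ of the projections $P_\alpha$ fix a common unit vector in $H_m$ for
every $m\geq\max(n,2)$. Thus, for a nonprincipal ultrafilter $w$ on
$\{2,3,\dots\}$, Lemma \ref{face} still applies after we add the projections
$\bigoplus_{m\in X}Q_m$ for $X\in w$. As in \cite[Section 4.1]{koszmider}, the
pure state can therefore be taken equal to $1$ on all of these as well.
Distinct ultrafilters give distinct states, so we obtain $2^{\mathfrak c}$
non-diagonalizable pure states.

\subsection{}
The projections of \cite{koszmider} commute modulo finite rank operators. Ours
commute modulo compact operators. For distinct $f,g\in\F_m$ put $A=I-R_f$ and
$B=I-R_g$. By (1) we have $\|AB-BA\|\leq2\|R_fR_g\|\leq2\cdot4^{-m}$, and
telescoping gives
$$\|[P_{m,f},P_{m,g}]\|=\|(AB)^{\otimes m}-(BA)^{\otimes m}\|
\leq2m\cdot4^{-m}.$$
The right-hand side tends to $0$, so every commutator $[P_\alpha,P_\beta]$ is
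compact.

The images of the $P_\alpha$ thus form an explicit commuting family in the
Calkin algebra. Like the family in \cite[Section 4.2]{koszmider}, it cannot be
lifted to operators diagonal in a single basis. Given a basis, take $\alpha$ as
in Remark \ref{null}. A diagonal operator differing from $P_\alpha$ by a compact
operator would have entries tending to $0$, and so would be compact. This is
impossible because $P_\alpha$ has infinite rank.

\end{document}
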